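# A Short Proof of the Error Bounds for Spline Adversarial Estimators in Contaminated Gaussian Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider estimating the mean and variance matrix of a Gaussian distribution when a fraction of the sample is arbitrary. Wang and Tan obtained error bounds for four adversarial estimators with spline discriminators: hinge GAN and logit $f$-GAN, each with an $L_1$ or $L_2$ penalty. We derive all four bounds, under the original hypotheses, from one short argument. A pointwise inequality between a clipping function and a tent function replaces the uniform laws over moving knots. For the hinge, reverse KL and Jensen–Shannon objectives, the proof is deterministic once the contamination count and the first two sample moments of the spline basis are controlled. A separate lemma covers those $f$ for which a concavity property used in the original proof fails.

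## 1. Introduction

Consider an independent sample $X_1,\ldots,X_n$ from $(1-\epsilon)\mathrm N(\mu^*,\Sigma^*)+\epsilon Q$ on $\mathbb R^p$, where $Q$ is arbitrary (Huber 1964). The target is $\theta^*=(\mu^*,\Sigma^*)$.

**Existing work.** Minimax rates in this model are attained by depth estimators (Chen, Gao and Ren 2018) and by generative adversarial nets (GANs) with neural network discriminators (Gao et al. 2018; Gao, Yao and Zhu 2020). Zhu, Jiao and Jordan (2022) give a general analysis of such GANs as minimum distance estimators in the sense of Donoho and Liu (1988). It requires the score of each observation to be bounded.

Wang and Tan (2023), cited below as WT, use a linear class of unbounded spline discriminators. Their main result consists of four sample error bounds, Theorems 2–5. In particular, $L_1$ penalized hinge GAN attains the minimax rate $\epsilon+\sqrt{\log(p)/n}$ in the maximum norm. We know of no proof of these bounds other than theirs. Their Theorem 1 is a separate population result and is not needed here. Our numbering and comments refer to the arXiv version of WT.

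**Our work.** We prove the four bounds together. The main obstacle is that the spline knots move with the estimate $\hat\mu$, which WT handle by uniform laws over all knot locations. We show that shifting a clipping function changes it by at least a multiple of a tent function with *fixed* knots. This locates $\hat\mu$, and Lipschitz continuity then returns all knots to $\mu^*$. A coupling recovers the variance matrix from the same two functions.

We retain several ideas of WT: comparing upper and lower bounds on the objective, Jensen's inequality in Step 1, and small multiples of ramp functions and their products as discriminators. Using monotonicity instead of uniform convergence is classical for location M-estimators (Huber 1964).

**Notation.** We write $Ph=\int h\,dP$. Scalar functions act on vectors entrywise, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. For a matrix, $\|\cdot\|_{\max}$, $\|\cdot\|_{1,1}$, $\|\cdot\|_{\rm F}$ and $\|\cdot\|_{\rm op}$ are the entrywise maximum, entrywise $L_1$, Frobenius and operator norms. Positive constants $C,c$ may change between lines. They depend only on the bound $M$ below and, for logit $f$-GAN, on $f$.

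## 2. Adversarial algorithms

Let $\varphi(y)\in\mathbb R^{5p}$ stack the vectors $(y-\xi)_+$ for $\xi=-2,-1,0,1,2$. The discriminators are
$$h_\gamma=\gamma_0+\gamma_1^T\varphi+\varphi^T\gamma_2\varphi,$$
with $\gamma_2$ symmetric. For $\theta=(\mu,\Sigma)$, the objective is
$$K(\theta,h)=\frac1n\sum_{i=1}^n a\{h(X_i-\mu)\}+\mathrm E_{Y\sim \mathrm N(0,\Sigma)}\,b\{h(Y)\}.$$
*Hinge GAN* has $a(u)=\min(1,u)$ and $b(u)=\min(1,-u)$. *Logit $f$-GAN* has
$$a(u)=f'(e^u)-f'(1),\qquad b(u)=f'(1)-f^\#(e^u),\qquad f^\#(t)=tf'(t)-f(t).$$
The constants $f'(1)$ cancel in $K$. We impose the following, which is contained in Assumptions 1–2 of WT.

**Assumption 1.** The function $f:(0,\infty)\to\mathbb R$ is convex, non-increasing and $C^3$, with $f(1)=0$ and $f''(1)>0$. As functions of $u\in\mathbb R$, $f'(e^u)$ is concave and $f^\#(e^u)$ is Lipschitz.

To treat both penalties at once, we fix norms $\|\cdot\|$ on vectors and matrices, with dual norms $\|\cdot\|_*$. In the table, $\lambda_1,\lambda_2,\lambda_3$ are the tuning parameters of WT.

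| | $L_1$ setting | $L_2$ setting |
|---|---|---|
| $\Theta$: all $(\mu,\Sigma)$ with $\Sigma\succeq0$ and | $\Vert\Sigma\Vert_{\max}\le M$ | $\Vert\Sigma\Vert_{\rm op}\le M$ |
| $\Vert v\Vert,\ \Vert A\Vert$ | $\Vert v\Vert_\infty,\ \Vert A\Vert_{\max}$ | $\Vert v\Vert_2,\ p^{-1/2}\Vert A\Vert_{\rm F}$ |
| $\Vert v\Vert_*,\ \Vert A\Vert_*$ | $\Vert v\Vert_1,\ \Vert A\Vert_{1,1}$ | $\Vert v\Vert_2,\ p^{1/2}\Vert A\Vert_{\rm F}$ |
| $\lambda,\ \lambda'$ | $\lambda_1,\ \lambda_1$ | $\lambda_2,\ \lambda_3/\sqrt p$ |
| $q$ | $1$ | $p$ |

Put $\mathrm{pen}(\gamma)=\lambda\|\gamma_1\|_*+\lambda'\|\gamma_2\|_*$ and $|\gamma|=\|\gamma_1\|_*+\|\gamma_2\|_*$. The four estimators of WT are
$$\hat\theta=(\hat\mu,\hat\Sigma)\in\operatorname*{argmin}_{\theta\in\Theta}\ \sup_\gamma\,\{K(\theta,h_\gamma)-\mathrm{pen}(\gamma)\}.\tag{1}$$

The norms $\|\cdot\|$ are monotone in the absolute values of the entries. For vectors with at most $5p$ entries, they satisfy
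$$\|uv^T\|=\|vu^T\|\le 3\|u\|\,\|v\|_\infty.\tag{2}$$

## 3. Theory

For $\delta\in(0,1/3)$, define
$$\eta=\sqrt{\frac{q+\log(p/\delta)}n},\qquad \bar\epsilon=\epsilon+\sqrt{\frac{\epsilon}{n\delta}},\qquad
r=\begin{cases}\sqrt q\,\bar\epsilon+\lambda&\text{for hinge GAN},\\ \sqrt q\,\bar\epsilon+\sqrt{\bar\epsilon}+\lambda&\text{for logit $f$-GAN}.\end{cases}$$

**Theorem 1.** *Let $\theta^*\in\Theta$, and for logit $f$-GAN let Assumption 1 hold. There are constants $C_1,C_2,C>0$, depending only on $M$ and (in the logit case) $f$, with the following property. If $\min(\lambda,\lambda')\ge C_1\eta$ and $r\le C_2$, then for every $Q$, with probability at least $1-3\delta$, every solution of (1) satisfies*
$$\|\hat\mu-\mu^*\|\le Cr,\qquad \|\hat\Sigma-\Sigma^*\|\le C(r+\lambda').$$

**Remark 1.** Theorem 1 contains Theorems 2–5 of WT. Those theorems assert the same bounds with probability $1-7\delta$ or $1-8\delta$, and with $r$ replaced throughout by the following $r_0$. Here $t=\sqrt\epsilon+1/\sqrt{n\delta}$.

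| WT | Estimator | $r_0$ |
|---|---|---|
| Theorem 2 | $L_1$ logit | $t+\lambda_1$ |
| Theorem 3 | $L_2$ logit, assuming $p\epsilon\le B$ | $t+\lambda_2$ |
| Theorem 4 | $L_1$ hinge | $\bar\epsilon+\lambda_1$ |
| Theorem 5 | $L_2$ hinge | $\sqrt p\,\bar\epsilon+\lambda_2$ |

For hinge GAN, $r=r_0$. For logit $f$-GAN, $\bar\epsilon=\sqrt\epsilon\,t\le t^2$ gives $r\le(1+\sqrt{q\epsilon})r_0$. The factor is at most $2$ in their Theorem 2 and $1+\sqrt B$ in their Theorem 3, whose constants may depend on $B$.

Their tuning condition is $\min(\lambda,\lambda')\ge C_1\{\sqrt{k/n}+\sqrt{\log(1/\delta)/n}\}$, with $k=\log p$ in the $L_1$ setting and $k=p$ in the $L_2$ setting. The expression in braces is at least $\eta/\sqrt2$.

## 4. Discussion

### 4.1 Comparison with Wang and Tan (2023)

The proof in WT uses two concentration arguments. The first concerns the spline basis at $\mu^*$ (their Lemmas S3 and S9). The second is uniform in $\mu$ (Lemmas S5 and S10). It rests on VC indices, covering numbers, Dudley's integral, symmetrization, contraction and bounded differences.

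We use the first kind for both the upper and the lower bound, so the second disappears. Inequality (10), which makes this possible, also identifies the location. Lemma 3 identifies the variance matrix without differentiating Gaussian expectations. For hinge GAN, the entire proof is Section 5 with Lemmas 1 and 3.

### 4.2 Concavity of the objective

WT apply Jensen's inequality to $b$, whose concavity they deduce from their assumptions in their Remark 9. Concavity does hold for the hinge, reverse KL and Jensen–Shannon objectives, but it does not follow in general.

For example, let $f(t)=t\log\{t/(1+t)\}+\log2$. Then $f'(\infty)=0$, the function $tf''(t)=(1+t)^{-2}$ is positive and decreasing, and
$$f^\#(e^u)=\frac{e^u}{1+e^u}-\log 2.$$
All their assumptions hold, but $b$ is not concave. To obtain their Theorems 2–3 as stated, we treat such $f$ in Section 6.2. Only that section uses empirical process tools.

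## 5. Main proof

*Proof of Theorem 1.* In the logit case, dividing $f,\lambda,\lambda'$ by $f''(1)$ does not change the estimator, so assume $f''(1)=1$. Take $C_1\ge1$ and $C_2\le1/2$, so that $\eta,\bar\epsilon\le r\le1/2$. The constants $C,c$ below do not depend on $C_1,C_2$.

Let $\hat\epsilon$ be the fraction of observations drawn from $Q$. By Chebyshev's inequality, $\hat\epsilon\le\bar\epsilon$ with probability at least $1-\delta$. Condition on contamination indicators for which this holds. Let $Y_1,\ldots,Y_m$, with $m\ge n/2$, be the uncontaminated observations minus $\mu^*$, and let $G_m$ be their empirical distribution. Put $G=\mathrm N(0,\Sigma^*)$ and $\hat G=\mathrm N(0,\hat\Sigma)$. We work on the event of Lemma 1, of probability at least $1-\delta$, on which
$$|(G_m-G)h_\gamma|\le C\eta|\gamma|\quad\text{for all }\gamma.\tag{3}$$

Define the clipping and tent functions
$$\psi(t)=\max\{-1,\min(t,1)\},\qquad \tau(t)=(1-|t|)_+.$$
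A *test* is a function $g=\langle w,T\rangle$, where $T$ is one of $\psi$, $\tau$, $\psi\psi^T$ and $\|w\|_*\le1$, with $w$ symmetric in the third case. By duality, a bound for all tests gives a bound in the norm $\|\cdot\|$. The entries of $T$ lie in $[-1,1]$, so $|g|\le\sqrt q$.

Tests are splines. Indeed, $\psi=J_1\varphi-\mathbf 1$ and $\tau=J_2\varphi$, where $J_1=(0,I,0,-I,0)$ and $J_2=(0,I,-2I,I,0)$. The three kinds of test have coefficients $(\gamma_1,\gamma_2)$ equal to
$$(J_1^Tw,\ 0),\qquad (J_2^Tw,\ 0),\qquad (-2J_1^Tw\mathbf 1,\ J_1^TwJ_1).$$
Each of these coefficients has dual norm at most $4$. Thus $\mathrm{pen}(g)\le4\lambda$ for the first two kinds, and $\mathrm{pen}(g)\le4(\lambda+\lambda')$ for the third.

Put $d=\mu^*-\hat\mu$ and $D=\|\psi(d)\|$. A shift by $s$ changes $\psi$ and $\tau$ by at most $\min(|s|,2)\le2|\psi(s)|$. Hence (3) and (2) give, for each $T$ and all $y$,
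$$\|(G_m-G)T\|\le C\eta,\qquad \|T(y+d)-T(y)\|\le CD.\tag{4}$$

**(Step 1) Upper bound on the objective.** There is a constant $R$ such that $b$ is $R$-Lipschitz and
$$\hat\epsilon\sup a+(1-\hat\epsilon)a(u)+b(u)\le R\hat\epsilon\quad\text{for all }u.\tag{5}$$
For hinge GAN, $R=2$ works, since $a,b\le1$ and $a+b\le0$. For logit $f$-GAN, $\sup a\le-f'(1)$. With $t=e^u$, the left side of (5) is then at most
$$f(t)+f'(t)(1-\hat\epsilon-t)\le f(1-\hat\epsilon)\le2f(1/2)\hat\epsilon,$$
by convexity of $f$.

The function $a$ is concave. If $b$ is also concave, Jensen's inequality, (5) and (3) give
$$K(\theta^*,h_\gamma)\le\hat\epsilon\sup a+(1-\hat\epsilon)a(G_mh_\gamma)+b(Gh_\gamma)\le R\hat\epsilon+C\eta|\gamma|.\tag{6}$$
Otherwise, Lemma 4 gives the same final bound outside a further event of probability at most $\delta$. For large $C_1$, the last term in (6) is at most $\mathrm{pen}(\gamma)$. Since $\hat\theta$ solves (1),
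$$K(\hat\theta,h_\gamma)\le R\bar\epsilon+\mathrm{pen}(\gamma)\quad\text{for all }\gamma.\tag{7}$$

**(Step 2) Moment matching.** We show that every test satisfies
$$\Delta:=G_mg(\cdot+d)-\hat Gg\le C\{(1+D)r+\mathrm{pen}(g)\}.\tag{8}$$

For hinge GAN, take $h=g/\sqrt q$. On $[-1,1]$ we have $a(u)=u=-b(u)$, so $K(\hat\theta,h)\ge\Delta/\sqrt q-2\bar\epsilon$. Now (7) gives (8).

For logit $f$-GAN, we may assume $\Delta\ge0$. By Taylor's theorem, there is $L\ge1$ with $a(u)\ge u-Lu^2$ and $b(u)\ge-u-Lu^2$ on $[-1,1]$. Take
$$h=s(g-\hat Gg),\qquad 1/s=8L\sqrt q+(1+D)/r.$$
Then $|h|\le1$ and $Ls\Delta\le1/4$. Lemma 2 shows that tests have bounded variance under $G_m$ and $\hat G$. With (4), this gives
$$v:=\mathrm{Var}_{G_m}g(\cdot+d)+\mathrm{Var}_{\hat G}\,g\le C(1+D)^2.$$
Using $a(h)\ge-2L$ on the contaminated observations, we get
$$K(\hat\theta,h)\ge-2L\bar\epsilon+s\Delta/2-Ls^2(v+\Delta^2)\ge-2L\bar\epsilon+s\Delta/4-Ls^2v.$$
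By (7), $\Delta\le C\{\bar\epsilon/s+s(1+D)^2+\mathrm{pen}(g)\}$. This implies (8), because $\sqrt q\,\bar\epsilon\le r$ and $\bar\epsilon\le r^2$.

In both cases, maximizing (8) over $w$ yields
$$\|G_mT(\cdot+d)-\hat GT\|\le\begin{cases}C(1+D)r,&T=\psi,\ \tau,\\ C(1+D)r+C\lambda',&T=\psi\psi^T.\end{cases}\tag{9}$$

**(Step 3) Location.** For all real $s,t$,
$$\mathrm{sign}(s)\{\psi(t+s)-\psi(t)\}\ge|\psi(s)|\,\tau(t).\tag{10}$$
To see this, assume $s\ge0$ by symmetry. If $|t|>1$, the right side is zero and the left side is nonnegative. If $|t|\le1$, the left side is $\min(s,1-t)\ge\min(s,1)(1-|t|)$.

Every coordinate of $G\tau$ is at least $\mathrm E\,\tau(\sqrt MZ)>0$, where $Z\sim\mathrm N(0,1)$. By (4), every coordinate of $G_m\tau$ is at least $c$ when $C_2$ is small. Average (10) over $G_m$ in each coordinate, with $s=d_j$. Since $\psi$ is odd, $G\psi=\hat G\psi=0$, and so (9) and (4) give
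$$cD\le\|G_m\psi(\cdot+d)-G_m\psi\|\le C(1+D)r.$$
For small $C_2$, it follows that $D\le Cr<1$. Thus no coordinate of $d$ is clipped, and $\|\hat\mu-\mu^*\|=D\le Cr$.

**(Step 4) Variance matrix.** With $D\le Cr<1$, inequalities (4) and (9) give $\|(\hat G-G)T\|\le C(r+\lambda')$ for each $T$. By Lemma 3,
$$\|\hat\Sigma-\Sigma^*\|\le C\big\{\|(\hat G-G)\tau\|+\|(\hat G-G)\psi\psi^T\|\big\}.\tag{11}$$
This completes the proof. ∎

## 6. Technical details

We keep the notation and conditioning of Section 5. In particular, $m\ge n/2$ and $\eta\le1$. The standard facts (F1)–(F4) are stated in Section 7.

### 6.1 Details in main proof of Theorem 1

Put $\nu=G\varphi$ and $\tilde\varphi=\varphi-\nu$, so that $\|\nu\|_\infty\le2+\sqrt M$. If $\|u\|_*\le1$ and $\Sigma$ is allowed in $\Theta$, then $z\mapsto u^T\varphi(\Sigma^{1/2}z)$ is $\sqrt{5M}$-Lipschitz in either setting. By (F1), for $Y\sim\mathrm N(0,\Sigma)$ and $t>0$,
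$$\mathrm P\big(|u^T\{\varphi(Y)-\mathrm E\varphi(Y)\}|>t\big)\le2e^{-t^2/(10M)}.\tag{12}$$

**Lemma 1.** *Let $N=\sup_{|\gamma|\le1}|(G_m-G)h_\gamma|$. With probability at least $1-\delta$, we have $N\le C\eta$ and, in the $L_2$ setting, $\|\mathrm{Cov}_{G_m}\varphi\|_{\rm op}\le C$. Also $\mathrm EN\le C\eta$.*

*Proof.* Let $v=G_m\tilde\varphi$ and $S=(G_m-G)\tilde\varphi\tilde\varphi^T$. These are blocks of $(G_m-G)WW^T$, where $W=(1,\tilde\varphi^T)^T$. By (12), we may apply (F2) to $W$ in the $L_2$ setting. In the $L_1$ setting we apply it to each pair of coordinates of $W$ and take a union bound. With probability at least $1-e^{-t}$, the operator norm (respectively, maximum norm) of $(G_m-G)WW^T$ is then at most
$$C(\sqrt x+x),\qquad x=(q+\log p+t)/n.$$
The same bound follows for $\|v\|$ and $\|S\|$. Since
$$(G_m-G)h_\gamma=\langle\gamma_1,v\rangle+\langle\gamma_2,\ S+v\nu^T+\nu v^T\rangle,$$
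it holds for $N$ by (2). Take $t=\log(1/\delta)$ for the first claim, and integrate the tail for the last. The covariance bound follows from (12) and $\mathrm{Cov}_{G_m}\varphi\preceq\mathrm{Cov}_G\varphi+S$. ∎

**Lemma 2.** *On the event of Lemma 1, every test has variance at most $C$ under $G_m$ and under $\hat G$.*

*Proof.* In the $L_1$ setting, $|g|\le1$. In the $L_2$ setting, Lemma 1 and (12) bound $\|\mathrm{Cov}\,\varphi\|_{\rm op}$ under both laws. Hence $\|\mathrm{Cov}\,\psi\|_{\rm op}$ and $\|\mathrm{Cov}\,\tau\|_{\rm op}$ are bounded, which settles the first two kinds of test. For $g=\psi^Tw\psi$, let $\psi_1,\psi_2$ be independent copies of $\psi$. Then
$$\mathrm{Var}\,g=\tfrac12\mathrm E\{(\psi_1+\psi_2)^Tw(\psi_1-\psi_2)\}^2\le2p\,\mathrm E\|w(\psi_1-\psi_2)\|_2^2\le4p\|w\|_{\rm F}^2\|\mathrm{Cov}\,\psi\|_{\rm op}\le C.\qquad∎$$

**Lemma 3.** *Inequality (11) holds for all variance matrices $\Sigma^*,\hat\Sigma$ with diagonal entries at most $M$.*

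*Proof.* Let $Z_1,Z_2,Z_3$ be independent standard Gaussian variables, and let $\Omega=\{Z_1^2+Z_2^2+Z_3^2\le1/M\}$. Let $s,t\in[0,\sqrt M]$.

If $s\le t$, then $\tau(sZ_3)-\tau(tZ_3)$ is nonnegative and equals $(t-s)|Z_3|$ on $\Omega$. Therefore the standard deviations $\sigma_j$ under $G$ and $\hat\sigma_j$ under $\hat G$ satisfy
$$v_j:=|\hat\sigma_j-\sigma_j|\le C|(\hat G-G)\tau(y_j)|.\tag{13}$$

Next let $F(s,t,\rho)=\mathrm E\,\psi(sU)\psi(tV)$, where $(U,V)$ is a standard Gaussian pair with correlation $\rho$. Given $-1\le\rho'\le\rho\le1$, set
$$U_\pm=\alpha Z_1+\beta Z_2\pm\zeta Z_3,\qquad V_\pm=\alpha Z_1-\beta Z_2\pm\zeta Z_3,$$
where $2\alpha^2=1+\rho'$, $2\beta^2=1-\rho$ and $2\zeta^2=\rho-\rho'$. All four variables have variance one. A $U$ and a $V$ have correlation $\rho$ if their signs agree, and $\rho'$ otherwise. Hence
$$2\{F(s,t,\rho)-F(s,t,\rho')\}=\mathrm E\big[\{\psi(sU_+)-\psi(sU_-)\}\{\psi(tV_+)-\psi(tV_-)\}\big].$$
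The product is nonnegative because $\psi$ is monotone. On $\Omega$ nothing is clipped, and it equals $4st\zeta^2Z_3^2$. Thus
$$F(s,t,\rho)-F(s,t,\rho')\ge c\,st(\rho-\rho').\tag{14}$$

Let $\rho,\hat\rho$ be the correlations of coordinates $j,k$ under $G,\hat G$, chosen arbitrarily when a variance vanishes. We allow $j=k$. Since $F$ is $1$-Lipschitz in each of $s$ and $t$, (14) gives
$$\begin{aligned}|\hat\Sigma_{jk}-\Sigma^*_{jk}|&\le\sigma_j\sigma_k|\hat\rho-\rho|+\sqrt M(v_j+v_k)\\&\le C\big\{|F(\hat\sigma_j,\hat\sigma_k,\hat\rho)-F(\sigma_j,\sigma_k,\rho)|+v_j+v_k\big\}.\end{aligned}$$
The difference of the two values of $F$ is the $(j,k)$ entry of $(\hat G-G)\psi\psi^T$. Take norms and use (2) and (13). ∎

**Remark 2.** Inequality (14) is a quantitative bivariate form of the comparison of Slepian (1962). It can also be read from the derivative formula of Price (1958), a case of which is derived in Lemma S8 of WT.

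### 6.2 Details for a nonconcave objective

**Lemma 4.** *For logit $f$-GAN under Assumption 1, there is an event of probability at least $1-\delta$ on which (3) implies $K(\theta^*,h_\gamma)\le R\hat\epsilon+C\eta|\gamma|$ for all $\gamma$.*

*Proof.* (Step 1) We reduce the claim to
$$(G-G_m)(h_\gamma)_+\le C\eta|\gamma|\quad\text{for all }\gamma.\tag{15}$$
Note that $-b'(u)=e^ua'(u)\in[0,R]$. Set
$$u_0=\log(1-\hat\epsilon),\qquad k(u)=\min\{(1-\hat\epsilon)a'(u),R\},\qquad \ell(u)=\int_{u_0}^uk.$$
For $u\le u_0$ we have $-b'\le k\le(1-\hat\epsilon)a'$, and for $u\ge u_0$ we have $(1-\hat\epsilon)a'=k\le-b'$. So both $(1-\hat\epsilon)a-\ell$ and $b+\ell$ are maximal at $u_0$. By (5),
$$K(\theta^*,h)\le R\hat\epsilon+(G_m-G)\ell(h).$$
The function $k$ is continuous and non-increasing, with $0\le k(u)\le R\min(1,e^{-u})$. Hence $\ell(u)=\ell(\infty)-\int(t-u)_+\,\pi(dt)$, where the measure $\pi=-dk$ has mass at most $R$. Applying (15) to the splines $t-h_\gamma$ and integrating gives the claim.

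(Step 2) We prove (15). Let $\mathcal G=\{h_\gamma:|\gamma|\le1,\ Gh_\gamma=0\}$. By scaling, it suffices to bound $(G-G_m)(g-t)_+$ for $g\in\mathcal G$ and $t\in\mathbb R$. By (3) and $u_+=u+(-u)_+$, we may take $t\ge0$. For $j=0,1,\ldots$, put
$$N_j=\sup_{g\in\mathcal G,\ j\le t\le j+1}(G-G_m)(g-t)_+.$$
Apply (F3) with the contraction $u\mapsto(u-j)_+$. With independent random signs $\xi_i$, this and Lemma 1 give
$$\mathrm EN_j\le4\,\mathrm E\sup_{g\in\mathcal G,\ 0\le t\le1}\Big|\frac1m\sum_i\xi_i\{g(Y_i)-t\}\Big|\le8\,\mathrm EN+\frac4{\sqrt m}\le C\eta.$$

Each $g\in\mathcal G$ is the centered version of $(\gamma_1+2\gamma_2\nu)^T\tilde\varphi+\tilde\varphi^T\gamma_2\tilde\varphi$, and $\|\gamma_1+2\gamma_2\nu\|_*\le C$ by (2). Moreover, $\gamma_2=\sum_l c_lu_lv_l^T$ with $\|u_l\|_*=\|v_l\|_*=1$ and $\sum_l|c_l|\le3$. For this, expand by entries in the $L_1$ setting and by eigenvectors in the $L_2$ setting. By (12) and the Minkowski and Cauchy–Schwarz inequalities, $Gg^4\le C$. Therefore $G(g-t)_+^2\le C/(j+1)^2$ for $t\ge j$.

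The supremum defining $N_j$ is attained by compactness, say at $(g,t)$. Replacing $Y_i$ by an independent copy $Y_i'$ lowers $N_j$ by at most $\{g(Y_i')-t\}_+/m$. Thus (F4) gives
$$\mathrm P(N_j>\mathrm EN_j+x)\le\exp\{-cm(j+1)^2x^2\}.$$
Since $2m\eta^2\ge1+\log(1/\delta)$, this is at most $\delta e^{-(j+1)}$ when $x$ is a large enough constant multiple of $\eta$. A union bound over $j$ proves (15). ∎

## 7. Technical tools

The first two facts are used in Section 6.1, and the last two only in Section 6.2.

**(F1)** (Boucheron, Lugosi and Massart 2013, Theorem 5.6.) If $Z$ is a standard Gaussian vector and $F$ is $L$-Lipschitz, then $\mathrm P(|F(Z)-\mathrm EF(Z)|>t)\le2e^{-t^2/(2L^2)}$ for $t>0$.

**(F2)** (Vershynin 2012, Theorem 5.39 and Remark 5.40.) Let $W_1,\ldots,W_m$ be independent copies of $W\in\mathbb R^k$, with $\mathrm P(|u^TW|>s)\le2e^{-s^2/L^2}$ for all unit $u$ and $s>0$. For $t>0$, with probability at least $1-2e^{-t}$,
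$$\Big\|\frac1m\sum_iW_iW_i^T-\mathrm EWW^T\Big\|_{\rm op}\le C_L\Big(\sqrt{\frac{k+t}m}+\frac{k+t}m\Big).$$

**(F3)** (van der Vaart and Wellner 1996, Lemmas 2.3.1 and 2.3.6; Ledoux and Talagrand 1991, Theorem 4.12.) For a separable class $\mathcal F$ of integrable functions, let
$$A(\mathcal F)=\mathrm E\sup_{g\in\mathcal F}|(G_m-G)g|,\qquad \mathcal R(\mathcal F)=\mathrm E\sup_{g\in\mathcal F}\Big|\frac1m\sum_i\xi_ig(Y_i)\Big|.$$
Then $A(\mathcal F)\le2\mathcal R(\mathcal F)$. If all members have mean zero, then $\mathcal R(\mathcal F)\le2A(\mathcal F)$. If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then $\mathcal R(\phi\circ\mathcal F)\le2\mathcal R(\mathcal F)$.

**(F4)** (Boucheron, Lugosi and Massart 2003, Corollary 3.) Let $Z$ be a bounded function of independent $Y_1,\ldots,Y_m$, and let $Z^{(i)}$ be its value when $Y_i$ is replaced by an independent copy. If $\sum_i\mathrm E\{(Z-Z^{(i)})_+^2\mid Y_1,\ldots,Y_m\}\le v$ almost surely, then $\mathrm P(Z>\mathrm EZ+x)\le e^{-x^2/(4v)}$ for $x>0$.
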